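\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[scale={0.78,0.84}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\begin{trivlist}\item[\hspace{\labelsep}{\bf Proof:}]}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\newcommand{\NP}{\mathcal{NP}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Gh}{\widehat{\mathsf{G}}}
\newcommand{\Cy}{\mathsf{Z}}
\newcommand{\Hn}{\mathsf{H}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\Lns}{\mathsf{L}^{\mathrm{ns}}}
\newcommand{\Lnu}{\mathsf{L}^{\mathrm{nu}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\tr}{\mathrm{T}}

\begin{document}

\title{{\bf A Short Proof of the Hardness of Problems about\\
Nash Equilibria in Symmetric Win-Lose Games}}
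\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bil\`o and Mavronicolas proved that fifteen natural questions about the
{\it Nash equilibria} of a bimatrix game are $\NP$-complete even if the game is
both {\it symmetric} and {\it win-lose}, and they obtained matching results on
counting and parity. Their proof builds a non-symmetric game, symmetrizes it, and
tracks the equilibria that the symmetrization creates. We give a short,
self-contained proof of the full theorem. It builds a symmetric game directly, by
placing the clauses of a formula around a {\it ring} of odd length. Apart from the
equilibria of a {\it gadget}, this game has exactly one equilibrium for each
satisfying assignment.

The same proof settles the parity problem that their theorem left open: the parity
of the number of non-uniform equilibria is $\oplus\PP$-complete.
\end{abstract}

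\section{Introduction}

\subsection{Framework and Motivation}

\subsubsection{Decision, Counting and Parity Problems}

Every bimatrix game has a Nash equilibrium, but it may have none with large
utilities, with small supports, or with uniform probabilities. Gilboa and
Zemel~\cite{GZ89} showed that several questions of this kind are $\NP$-hard.
Conitzer and Sandholm~\cite{CS08} derived many such results, and their counting
versions, from one reduction. That reduction yields {\it symmetric} games, in which
the two players have the same strategies and the same incentives. Mehta, Vazirani
and Yazdanbod~\cite{MVY15} added the question whether a symmetric game has a
non-symmetric equilibrium. For {\it win-lose} games, whose utilities are $0$ and
$1$, Codenotti and \v{S}tefankovi\v{c}~\cite{CS05} proved hardness of the existence
of a second equilibrium, and Bonifaci, Di Iorio and Laura~\cite{BDL08} of the
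existence of a uniform one.

\subsubsection{State-of-the-Art and Statement of Results}

Bil\`o and Mavronicolas~\cite{BM21} imposed both restrictions at once. Their main
result is that fifteen decision problems remain $\NP$-complete, with
$\#\PP$-complete counting versions and, with two exceptions, $\oplus\PP$-complete
parity versions~\cite[Theorem 7.1]{BM21}, and that equivalence to a fixed game
remains co-$\NP$-complete~\cite[Theorem 7.7]{BM21}.\footnote{Numbered references
to~\cite{BM21} follow its arXiv version.} Theirs is the only earlier proof that we
know of.

{\em We prove both theorems by a direct and much shorter argument}
(Theorems~\ref{thm:main} and~\ref{thm:equiv}). The only outside facts used are the
completeness of {\sf 3SAT} under parsimonious reductions and the polynomial time
solvability of linear programs.

\subsection{The Techniques}

Arrange an odd number of sets of strategies, the {\it layers}, in a ring. Let each
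strategy in a layer win only against strategies of the preceding layer, and provide
for each layer a {\it test} strategy that wins against all of it. A player who uses
a layer must do as well as every test. Hence the preceding layer is one of her
opponent's heaviest, and she wins against everything that the opponent uses there.
This observation travels around the ring, alternating between the players. Since
the length is odd, it reaches every layer for both of them
(Lemma~\ref{lem:ring}).

Each clause of a formula occupies two consecutive layers, both listing the ways to
satisfy it. A strategy in the second layer wins only against its copy in the first.
This forces each player to pick a single way, and further tests force the picks to
be consistent.

\subsection{Three-Steps Plan of the $\NP$-Hardness Proof}

\begin{itemize}
\item \underline{{\it Step 1:}} Choose a symmetric gadget game in which no
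equilibrium has the property in question. An odd cycle works for every property but
uniformity, for which we use a game with eight strategies.
\item \underline{{\it Step 2:}} Attach the gadget to the ring of a formula $\phi$.
The additional equilibria correspond to the satisfying assignments of $\phi$.
\item \underline{{\it Step 3:}} Observe that the additional equilibria have the
property. For non-symmetry and non-uniformity, first insert two more layers in the
ring.
\end{itemize}

\subsection{Evaluation and Comparison to Related Work}

\subsubsection{What Is Simplified}

The proof in~\cite{BM21} has three long parts. It analyzes a non-symmetric game on
literals, clauses and pairs of variables. It characterizes the equilibria of the
{\sf GHR}-symmetrization~\cite{GHR63} as mixtures of pairs of equilibria. Finally,
it computes the utilities, supports and numbers of these mixtures, and for four of
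the problems it embeds a further game to remove unwanted ones. Here the first part
is replaced by Lemma~\ref{lem:ring} and Propositions~\ref{prop:structure}
and~\ref{prop:sat}. The second part disappears, because the game is symmetric from
the start. The third becomes a table, because the reduction is parsimonious.

\subsubsection{What Is Borrowed}

Strategies that serve only as deviations, and a fallback equilibrium that is alone
when the formula is unsatisfiable, come from~\cite{CS08}. From~\cite{BM21} we take
the use of an exchangeable gadget as the fallback, the positive utility property,
and the use of cyclic winning patterns. Our non-uniform gadget is the
symmetrization of theirs, with a new short proof. Cycles in directed graphs were
used to build equilibria of win-lose games in~\cite{CS05}. Auxiliary strategies
that equalize the probabilities of blocks are common in reductions for the search
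problem; see~\cite{AKV05} and, recently,~\cite{BFGS26,GGH26}. Encoding a formula by
conflicts between local satisfying assignments is the construction of Feige,
Goldwasser, Lov\'asz, Safra and Szegedy~\cite{FGLSS96}. What we add is the odd ring
of doubled layers, which enforces equal probabilities, integrality and symmetry
together.

\subsection{Paper Organization}

Section~\ref{sec:framework} defines the problems and places them in their classes.
The hardness proof uses only its definitions, and consists of
Sections~\ref{sec:rings} (rings), \ref{sec:gadgets} (gadgets),
\ref{sec:reduction} (the reduction) and~\ref{sec:results} (the theorems).
Section~\ref{sec:discussion} has closing remarks.

\section{Framework and Preliminaries}
\label{sec:framework}

\subsection{Games}

A {\it symmetric win-lose bimatrix game}, or {\it game} for short, consists of a
finite nonempty set $\Sigma$ of strategies and a set $W(s)\subseteq\Sigma$ for each
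$s\in\Sigma$. We say that $s$ {\it beats} the members of $W(s)$. Each of two
players picks a strategy, and gets utility $1$ if it beats the opponent's strategy
and $0$ otherwise. The relation is arbitrary; in particular, a strategy may beat
itself. As in~\cite{BM21}, the game has the {\it positive utility property} if
every strategy is beaten by some strategy.

A {\it mixed profile} is a pair $(x,y)$ of probability distributions on $\Sigma$,
for players $1$ and $2$ respectively. Their expected utilities are denoted by $u_1$
and $u_2$. A player {\it uses} the strategies in the support of her distribution.
The profile is {\it symmetric} if $x=y$, and {\it uniform} if each of $x,y$ is
uniform on its support. We write $y(S)=\sum_{s\in S}y(s)$, so that a strategy $s$
{\it earns} $y(W(s))$ against $y$.

\subsection{Nash Equilibria}

A mixed profile is a {\it Nash equilibrium}, or {\it equilibrium}, if for all
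$s\in\Sigma$,
\begin{equation}
\label{eq:nash}
\begin{array}{ll}
y(W(s))\le u_1, & \mbox{with equality if } x(s)>0,\\[2pt]
x(W(s))\le u_2, & \mbox{with equality if } y(s)>0.
\end{array}
\end{equation}
Exchanging $x$ and $y$ preserves this condition. Under the positive utility
property, some strategy earns a positive amount against any distribution, so
$u_1,u_2>0$ in every equilibrium.

An equilibrium is {\it Pareto-Optimal} if no mixed profile is better for one player
and at least as good for the other. It is {\it Strongly Pareto-Optimal} if no mixed
profile is better for some player and also better for every player whose
distribution has changed. A lone deviator from an equilibrium cannot gain, so the
latter condition says that no mixed profile is better for both players.

\subsection{Decision Problems about Nash Equilibria}
\label{sec:problems}

Each of the following fourteen problems asks whether a given game has an
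equilibrium $(x,y)$ with the stated property. The number $u$, the integer $k$ and
the sets $T_1,T_2\subseteq\Sigma$ belong to the input.

\begin{center}
\begin{small}
\begin{tabular}{|l|l|}
\hline
Problem & Property\\
\hline\hline
{\sf $\exists$ NASH WITH LARGE} (resp., {\sf SMALL}) {\sf UTILITIES}
  & $u_1,u_2\ge u$ (resp., $\le u$)\\
{\sf $\exists$ NASH WITH LARGE} (resp., {\sf SMALL}) {\sf TOTAL UTILITY}
  & $u_1+u_2\ge u$ (resp., $\le u$)\\
{\sf $\exists$ NASH WITH LARGE} (resp., {\sf SMALL}) {\sf SUPPORTS}
  & $|\Supp(x)|,|\Supp(y)|\ge k$ (resp., $\le k$)\\
{\sf $\exists$ NASH WITH RESTRICTING SUPPORTS}
  & $T_1\subseteq\Supp(x)$, $T_2\subseteq\Supp(y)$\\
{\sf $\exists$ NASH WITH RESTRICTED SUPPORTS}
  & $\Supp(x)\subseteq T_1$, $\Supp(y)\subseteq T_2$\\
{\sf $\exists$ NASH WITH SMALL PROBABILITIES}
  & $x(s),y(s)\le 1/2$ for all $s$\\
{\sf $\exists$ $\neg$ PARETO-OPTIMAL NASH} & not Pareto-Optimal\\
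{\sf $\exists$ $\neg$ STRONGLY PARETO-OPTIMAL NASH} & not Strongly Pareto-Optimal\\
{\sf $\exists$ UNIFORM NASH} & uniform\\
{\sf $\exists$ $\neg$ UNIFORM NASH} & not uniform\\
{\sf $\exists$ $\neg$ SYMMETRIC NASH} & not symmetric\\
\hline
\end{tabular}
\end{small}
\end{center}

\noindent
The fifteenth problem is {\sf $\exists$ $k+1$ NASH}, for a fixed $k\ge1$: are there
at least $k+1$ equilibria? For a fixed game $\Gh$, the problem
{\sf NASH-EQUIVALENCE}$(\Gh)$ asks whether a given game has the same set of
equilibria as $\Gh$. Here strategies are identified by their names, and
distributions are extended by zeros.

The {\it counting version} ($\#$) of one of the fourteen problems asks for the
number of equilibria with the property, and the {\it parity version} ($\oplus$)
asks whether this number is odd. The problems {\sf $\#$ SYMMETRIC NASH} and
{\sf $\oplus$ SYMMETRIC NASH} are defined likewise. A game can have a continuum of
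equilibria, so these problems need a convention, which is implicit in~\cite{BM21}:
they are posed on the instances where the number in question is finite. Membership
in $\#\PP$ or $\oplus\PP$ means agreement with a member of the class on these
instances, and our reductions produce only such instances. Hardness for $\#\PP$
refers to Turing reductions, and all other hardness to many-one reductions.

We now verify membership. We first express the two Pareto properties linearly.

\begin{lemma}
\label{lem:pareto}
Consider an equilibrium of a game in which some pure profile gives a player
utility $1$.
\begin{enumerate}
\item[{\sf (1)}] If some pure profile has utilities $(1,1)$, then the equilibrium
fails to be Pareto-Optimal exactly when $u_1+u_2<2$, and fails to be Strongly
Pareto-Optimal exactly when $u_1,u_2<1$.
\item[{\sf (2)}] Otherwise, each of the two properties fails exactly when
$u_1+u_2<1$.
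\end{enumerate}
In a game whose utilities are all $0$, neither property ever fails.
\end{lemma}

\begin{proof}
Only {\sf (2)} needs an argument. There the total utility never exceeds $1$, so
$u_1+u_2=1$ implies both properties. Let $u_1+u_2<1$; we find a profile that is
better for both players. If $u_1,u_2>0$, then player $1$ uses a strategy $s$ that
is beaten by some $s'$, and by~(\ref{eq:nash}) this $s$ beats some $s''$. Playing
$s$ against mixtures of $s'$ and $s''$ gives all utility pairs
$(\lambda,1-\lambda)$; take $u_1<\lambda<1-u_2$. If instead, say, $u_2=0$, choose
any $s$ that beats some $s'$. Let the players give $(s,s')$ the probabilities
$(1-\varepsilon,\varepsilon)$ and $(\varepsilon,1-\varepsilon)$, respectively. The
utilities are $(1-\varepsilon)^2$ and $\varepsilon^2$, which suffices for small
$\varepsilon>0$.
\end{proof}

\begin{proposition}
\label{prop:member}
The fifteen decision problems are in $\NP$, the counting problems are in $\#\PP$,
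the parity problems are in $\oplus\PP$, and {\sf NASH-EQUIVALENCE}$(\Gh)$ is in
co-$\NP$.
\end{proposition}

\begin{proof}
Feasibility of a rational system of linear equations and weak or strict
inequalities is decidable in polynomial time~\cite{S86}. By~(\ref{eq:nash}), the
equilibria with a given pair of supports are described by such a system in
$x,y,u_1,u_2$, and they form a convex set $E$. Each property depends only on the
supports, or adds linear constraints (using Lemma~\ref{lem:pareto}), or, for
non-uniformity and non-symmetry, requires one of polynomially many linear equations
to fail. So we can check in polynomial time whether $E$ has a member with the
property, and the pair of supports is a witness. The members with the property form
a convex or a relatively open subset of $E$. If there are finitely many, there is
therefore at most one. Hence a finite count equals the number of witnesses.

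A game has at least $k+1$ equilibria exactly when $k+1$ of the sets $E$ are
nonempty, or one of them has two points and hence infinitely many. Both cases are
checked by linear programming once the supports are guessed. To witness
inequivalence, guess the supports of an equilibrium of one game and the reason that
it fails in the other: a used strategy is missing there, or earns strictly less
than some specified strategy. This is again a linear system.
\end{proof}

\section{Rings in Games with the Positive Utility Property}
\label{sec:rings}

\begin{definition}
A {\em ring} in a game is a sequence $V_0,\dots,V_{m-1}$ of disjoint nonempty sets
of strategies, with $m$ odd and indices taken modulo $m$, such that for each $i$:
\begin{enumerate}
\item[{\sf (R.1)}] $W(v)\subseteq V_{i-1}$ for all $v\in V_i$.
\item[{\sf (R.2)}] $V_i=W(s)$ for some strategy $s$ of the game.
\end{enumerate}
\end{definition}

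\begin{lemma}[Ring Lemma]
\label{lem:ring}
Let $(x,y)$ be an equilibrium of a game with the positive utility property. If some
player uses a strategy of a ring, then $y(V_i)=u_1$ and $x(V_i)=u_2$ for all $i$.
\end{lemma}

\begin{proof}
If player $1$ uses $v\in V_i$, then~(\ref{eq:nash}), {\sf (R.1)} and {\sf (R.2)}
give
\[
u_1\;=\;y(W(v))\;\le\;y(V_{i-1})\;\le\;u_1 .
\]
Thus $x(V_i)>0$ implies $y(V_{i-1})=u_1>0$. Likewise, $y(V_i)>0$ implies
$x(V_{i-1})=u_2>0$. Apply these implications alternately. Since $m$ is odd, steps
of two visit every index, for each player.
\end{proof}

\section{Win-Lose Gadgets}
\label{sec:gadgets}

A {\it gadget} is a game with the positive utility property.

\subsection{The Cyclic Game $\Cy_h$}

For odd $h\ge1$, the gadget $\Cy_h$ has the residues modulo $h$ as strategies, with
$W(i)=\{i-1\}$. In particular, the only strategy of $\Cy_1$ beats itself.

\begin{proposition}
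\label{prop:cyclic}
$\Cy_h$ has exactly one equilibrium. In it, both players are uniform on all $h$
strategies and have utility $1/h$.
\end{proposition}

\begin{proof}
This profile satisfies~(\ref{eq:nash}). The singletons form a ring, so by
Lemma~\ref{lem:ring} there is no other equilibrium.
\end{proof}

\subsection{The Non-Uniform Game $\Hn$}

Let
\[
M=\begin{pmatrix}1&0&0&0\\0&0&1&1\\0&1&0&1\\0&1&1&0\end{pmatrix},
\qquad w=\tfrac15\,(2,1,1,1)^{\tr}.
\]
All entries of $Mw$ and of $w^{\tr}M$ equal $2/5$. The game $\Hn$ has strategies
$a_1,\dots,a_4,b_1,\dots,b_4$. If $M_{ij}=1$ then $a_i$ beats $b_j$, and otherwise
$b_j$ beats $a_i$; there are no other wins. Every column of $M$ contains a $1$ and
every row a $0$, so $\Hn$ is a gadget.

\begin{proposition}
\label{prop:nonuniform}
$\Hn$ has no uniform equilibrium.
\end{proposition}

\begin{proof}
Let $(x,y)$ be an equilibrium. Since $u_1>0$, one player uses some $a_i$ and the
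other some $b_j$; say these are players $1$ and $2$, in this order. Let $p$ be $x$
conditioned on the $a_i$, and let $q$ be $y$ conditioned on the $b_j$. Against $y$,
the strategy $a_i$ earns a fixed positive multiple of $(Mq)_i$. Against $x$, the
strategy $b_j$ earns a fixed positive multiple of $1-(p^{\tr}M)_j$.
So~(\ref{eq:nash}) gives the two middle equalities in
\[
\tfrac25=w^{\tr}Mq\le\max_i\,(Mq)_i=p^{\tr}Mq=\min_j\,(p^{\tr}M)_j
\le p^{\tr}Mw=\tfrac25 .
\]
If $y$ were uniform, then $q$ would be uniform on $d\le4$ indices, and every
$(Mq)_i$ would be an integer multiple of $1/d$. But $2/5$ is not.
\end{proof}

\section{The Win-Lose Reduction}
\label{sec:reduction}

\subsection{The Reduction}
\label{sec:construction}

A {\it layer system} $\Ls$ consists of:
\begin{itemize}
\item disjoint nonempty {\it layers} $V_0,\dots,V_{m-1}$, with $m$ odd and indices
modulo $m$, whose union is denoted by $V$;
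\item a set $W(v)\subseteq V_{i-1}$ for each $v\in V_i$;
\item a family $\T$ of subsets of $V$ that includes all the layers.
\end{itemize}
Given $\Ls$ and a gadget $\Gh$, define the game $\G(\Gh,\Ls)$. It has three
disjoint kinds of strategies:

\begin{center}
\begin{tabular}{|l|l|}
\hline
Strategy & Beats exactly\\
\hline\hline
each $v\in V$ & the members of $W(v)$\\
\hline
a {\it test} $t_T$ for each $T\in\T$ & the members of $T$\\
\hline
each strategy $g$ of $\Gh$ & what $g$ beats in $\Gh$, all tests, and all of $V_0$\\
\hline
\end{tabular}
\end{center}

Now let $\phi$ be a {\sf 3SAT} formula with clauses $c_1,\dots,c_r$, where $r\ge1$.
Each clause has one to three literals, and each variable occurs in some clause.
Write $\#\phi$ for the number of satisfying assignments. The layer system
$\Ls(\phi)$ has $m=2r+1$ layers.
\begin{itemize}
\item $V_0=\{\ast\}$. Each of $V_{2j-1}$ and $V_{2j}$ is a copy of the set of those
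assignments to the variables of $c_j$ that satisfy $c_j$. The two copies of such an
assignment are {\it twins}.
\item A strategy in $V_{2j}$, for $1\le j\le r$, beats only its twin. Every other
strategy in $V$ beats the whole preceding layer.
\item $\T$ consists of the layers and of all {\it conflicting pairs}, that is, sets
of two strategies that give different values to some variable.
\end{itemize}
A layer has at most seven strategies, so $\G(\Gh,\Ls(\phi))$ can be constructed in
time polynomial in the sizes of $\Gh$ and $\phi$.

\subsection{Properties of Nash Equilibria for $\G(\Gh,\Ls)$}

\begin{definition}
A pair $(x,y)$ of distributions on $V$ is {\em admissible} for $\Ls$ if:
\begin{enumerate}
\item[{\sf (A.1)}] $x(T)\le1/m$ and $y(T)\le1/m$ for all $T\in\T$.
\item[{\sf (A.2)}] Any strategy that a player uses in a layer beats all strategies
that the other player uses in the preceding layer.
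\end{enumerate}
\end{definition}

\noindent
By {\sf (A.1)}, an admissible pair is {\it balanced}: each player gives each layer
probability exactly $1/m$.

\begin{proposition}
\label{prop:structure}
The equilibria of $\G=\G(\Gh,\Ls)$ are exactly the equilibria of $\Gh$ and the
admissible pairs for $\Ls$. In an admissible pair, $u_1=u_2=1/m$.
\end{proposition}

\begin{proof}
The members of $V$ are beaten by tests, and all other strategies are beaten by
gadget strategies. So $\G$ has the positive utility property. The layers form a
ring, since $W(t_{V_i})=V_i$. Let $(x,y)$ be an equilibrium of $\G$.

\underline{{\it Nobody uses a strategy in $V$.}} Then the tests earn $0$, so they
are not used either. Hence $(x,y)$ is a profile of $\Gh$.

\underline{{\it Somebody uses a strategy in $V$.}} By Lemma~\ref{lem:ring},
$y(V_i)=u_1$ for all $i$. A gadget strategy $g$ already earns $u_1$ from $V_0$, so
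$y$ vanishes on $W(g)\setminus V_0$. As $g$ varies, these sets cover all strategies
outside $V$. So $y(V_i)=1/m$ for all $i$. The same holds for $x$, and $(x,y)$ is
balanced.

It remains to see which profiles of these two kinds are equilibria. Against a
distribution on the gadget, all strategies outside the gadget earn $0$. So a
profile of $\Gh$ is an equilibrium of $\G$ exactly when it is one of $\Gh$. In a
balanced profile, the gadget strategies earn $1/m$ and the members of $V$ earn at
most $1/m$. So it is an equilibrium exactly when no test earns more than $1/m$ and
every used strategy earns $1/m$. These are Conditions {\sf (A.1)} and {\sf (A.2)}.
\end{proof}

\subsection{Proof of the Reduction}

For a satisfying assignment $\gamma$ of $\phi$, let $x_\gamma$ be the uniform
distribution on the following $m$ strategies: $\ast$, and both copies of the
restriction of $\gamma$ to each clause. Distinct assignments give distinct
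distributions.

\begin{proposition}
\label{prop:sat}
The admissible pairs for $\Ls(\phi)$ are exactly the pairs $(x_\gamma,x_\gamma)$,
where $\gamma$ satisfies $\phi$.
\end{proposition}

\begin{proof}
The support of $x_\gamma$ meets each $T\in\T$ at most once and is closed under
taking twins. So $(x_\gamma,x_\gamma)$ is admissible.

Conversely, let $(x,y)$ be admissible. Both players use every layer. By
{\sf (A.2)}, each strategy used by one player in $V_{2j}$ is the twin of each
strategy used by the other in $V_{2j-1}$. Hence each player uses exactly one
strategy per layer, with probability $1/m$. By {\sf (A.1)}, no two strategies used
by player $1$ conflict. They therefore combine into one assignment $\gamma$, which
satisfies every clause, and $x=x_\gamma$. Player $2$ uses $\ast$ and the twins of
the other strategies of player $1$, so $y=x_\gamma$.
\end{proof}

To obtain non-symmetric or non-uniform equilibria, insert two layers
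$P=\{p_0,p_1\}$ and $Q=\{q_0,q_1\}$, in this order, between $V_{2r}$ and $V_0$, and
add them to $\T$. Each $p_b$ beats all of $V_{2r}$, and $\ast$ now beats all of $Q$
instead. The number of layers becomes $m'=m+2$. We complete the system in two ways.
\begin{itemize}
\item In $\Lns(\phi)$, each $q_b$ beats only $p_b$.
\item In $\Lnu(\phi)$, each $q_b$ beats all of $P$, and the four sets $\{p_b,q_c\}$
are added to $\T$.
\end{itemize}

\begin{proposition}
\label{prop:variants}
$\Lns(\phi)$ has $4\cdot\#\phi$ admissible pairs, of which $2\cdot\#\phi$ are
non-symmetric. $\Lnu(\phi)$ has $\#\phi$ admissible pairs, and all of them are
non-uniform.
\end{proposition}

\begin{proof}
No set in $\T$ meets both an old and a new layer, and {\sf (A.2)} holds
automatically for the strategies $p_0$, $p_1$ and $\ast$. So the old and the new
layers are constrained independently. On the old layers, the proof of
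Proposition~\ref{prop:sat} applies with $m'$ in place of $m$. It leaves one choice
for each satisfying assignment, the same for both players.

In $\Lns(\phi)$, Condition {\sf (A.2)} for $Q$ says that, in the new layers, player
$1$ uses just $p_b,q_c$ and player $2$ just $p_c,q_b$, for some $b,c\in\{0,1\}$.
All four choices are admissible, and the pair is symmetric exactly when $b=c$.

In $\Lnu(\phi)$, Condition {\sf (A.2)} for $Q$ is automatic. The four numbers
$x(p_b)+x(q_c)$ are at most $1/m'$ and sum to $2x(P)+2x(Q)=4/m'$, so they all equal
$1/m'$. Hence $x$, and likewise $y$, gives each new strategy probability $1/(2m')$.
This choice is admissible. It is non-uniform because $\ast$ has probability $1/m'$.
\end{proof}

\section{Complexity Results}
\label{sec:results}

We use the parsimonious form of the Cook--Levin theorem: for every nondeterministic
polynomial time machine, an input can be mapped in polynomial time to a {\sf 3SAT}
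formula $\phi$ such that $\#\phi$ is the number of accepting
computations~\cite{V79}. Thus deciding whether $\#\phi>0$ is $\NP$-hard, computing
$\#\phi$ is $\#\PP$-hard, and deciding whether $\#\phi$ is odd is
$\oplus\PP$-hard~\cite{PZ83}.

\begin{theorem}
\label{thm:main}
For symmetric win-lose bimatrix games:
\begin{enumerate}
\item[{\sf (1)}] The fifteen decision problems of Section~\ref{sec:problems} are
$\NP$-complete.
\item[{\sf (2)}] The fourteen counting versions and {\sf $\#$ SYMMETRIC NASH} are
$\#\PP$-complete.
\item[{\sf (3)}] {\sf $\oplus$ $\neg$ SYMMETRIC NASH} is in $\PP$. The other
thirteen parity versions and {\sf $\oplus$ SYMMETRIC NASH} are
$\oplus\PP$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Membership is Proposition~\ref{prop:member}. For hardness, fix $\phi$ and let
$m=2r+1\ge3$. By Propositions~\ref{prop:structure} and~\ref{prop:sat}, the game
$\G(\Gh,\Ls(\phi))$ has the equilibria of $\Gh$ and exactly $\#\phi$ additional
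ones. Each additional equilibrium is symmetric and uniform, has utilities $1/m$,
and has supports of size $m$ that contain $\ast$ and lie in $V$. Choose the gadget,
the layer system and the parameter as follows.

\begin{center}
\begin{small}
\begin{tabular}{|l|l|l|l|l|}
\hline
Property & Gadget & System & Parameter & Count\\
\hline\hline
{\sf SMALL UTILITIES} & $\Cy_1$ & $\Ls(\phi)$ & $u=1/m$ & $\#\phi$\\
{\sf SMALL TOTAL UTILITY} & $\Cy_1$ & $\Ls(\phi)$ & $u=2/m$ & $\#\phi$\\
{\sf LARGE SUPPORTS} & $\Cy_1$ & $\Ls(\phi)$ & $k=m$ & $\#\phi$\\
{\sf RESTRICTING SUPPORTS} & $\Cy_1$ & $\Ls(\phi)$ & $T_1=T_2=\{\ast\}$ & $\#\phi$\\
{\sf RESTRICTED SUPPORTS} & $\Cy_1$ & $\Ls(\phi)$ & $T_1=T_2=V$ & $\#\phi$\\
{\sf SMALL PROBABILITIES} & $\Cy_1$ & $\Ls(\phi)$ & & $\#\phi$\\
{\sf $\neg$ PARETO-OPTIMAL} & $\Cy_1$ & $\Ls(\phi)$ & & $\#\phi$\\
{\sf $\neg$ STRONGLY PARETO-OPTIMAL} & $\Cy_1$ & $\Ls(\phi)$ & & $\#\phi$\\
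\hline
{\sf LARGE UTILITIES} & $\Cy_{m+2}$ & $\Ls(\phi)$ & $u=1/m$ & $\#\phi$\\
{\sf LARGE TOTAL UTILITY} & $\Cy_{m+2}$ & $\Ls(\phi)$ & $u=2/m$ & $\#\phi$\\
{\sf SMALL SUPPORTS} & $\Cy_{m+2}$ & $\Ls(\phi)$ & $k=m$ & $\#\phi$\\
\hline
{\sf UNIFORM} & $\Hn$ & $\Ls(\phi)$ & & $\#\phi$\\
\hline
{\sf $\neg$ UNIFORM} & $\Cy_1$ & $\Lnu(\phi)$ & & $\#\phi$\\
{\sf $\neg$ SYMMETRIC} & $\Cy_1$ & $\Lns(\phi)$ & & $2\cdot\#\phi$\\
\hline
\end{tabular}
\end{small}
\end{center}

In every row, no equilibrium of the gadget has the property. Indeed, the
equilibrium of $\Cy_1$ is pure, symmetric and disjoint from $V$, and its utilities
$(1,1)$ cannot be improved. The equilibrium of $\Cy_{m+2}$ has utilities $1/(m+2)$
and supports of size $m+2$ (Proposition~\ref{prop:cyclic}). No equilibrium of $\Hn$
is uniform (Proposition~\ref{prop:nonuniform}).

In the first twelve rows, every additional equilibrium has the property; for the
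two Pareto rows, note that both players prefer the profile of $\Cy_1$. The last two
rows follow from Propositions~\ref{prop:structure} and~\ref{prop:variants}. So the
last column is the number of equilibria with the property. This proves
$\NP$-hardness and $\#\PP$-hardness in every row, and $\oplus\PP$-hardness in every
row but the last. A finite number of non-symmetric equilibria is always even, since
$(x,y)\mapsto(y,x)$ pairs them up. So {\sf $\oplus$ $\neg$ SYMMETRIC NASH} is in
$\PP$.

The game $\G(\Cy_1,\Ls(\phi))$ has exactly $1+\#\phi$ equilibria, all symmetric.
Hence {\sf $\#$ SYMMETRIC NASH} is $\#\PP$-hard. Since $\oplus\PP$ is closed under
complement, {\sf $\oplus$ SYMMETRIC NASH} is $\oplus\PP$-hard. Finally, first add
to $\phi$ another $k$ clauses, each on three fresh variables. The game then has
$1+7^k\cdot\#\phi$ equilibria, which is at least $k+1$ exactly when $\phi$ is
satisfiable. So {\sf $\exists$ $k+1$ NASH} is $\NP$-hard.
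\end{proof}

\begin{theorem}
\label{thm:equiv}
Let $\Gh$ be any symmetric win-lose bimatrix game with the positive utility
property. Then {\sf NASH-EQUIVALENCE}$(\Gh)$ is co-$\NP$-complete for symmetric
win-lose bimatrix games.
\end{theorem}

\begin{proof}
Membership is Proposition~\ref{prop:member}. By Propositions~\ref{prop:structure}
and~\ref{prop:sat}, the games $\G(\Gh,\Ls(\phi))$ and $\Gh$ have the same
equilibria exactly when $\phi$ is unsatisfiable.
\end{proof}

\noindent
In~\cite[Theorem 7.7]{BM21}, the fixed game is the {\sf GHR}-symmetrization of a
win-lose game $\langle R,C\rangle$ in which $R$ has no zero column and $C$ has no
zero row. This is the symmetric game whose row player has the utility matrix
$\left(\begin{smallmatrix}0&R\\ C^{\tr}&0\end{smallmatrix}\right)$. The matrix has
no zero column, so Theorem~\ref{thm:equiv} applies to it.

\section{Discussion and Open Problems}
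\label{sec:discussion}

Theorems~\ref{thm:main} and~\ref{thm:equiv} contain Theorems 7.1 and 7.7
of~\cite{BM21}, and they go slightly further. Thirteen of the fourteen counting
reductions are parsimonious, and the remaining one cannot be, since its count is
always even. The $\oplus\PP$-hardness of {\sf $\oplus$ $\neg$ UNIFORM NASH}
confirms~\cite[Conjecture 8.2]{BM21}.

We have not treated the separate results of~\cite{BM21} on the search problem, on
non-symmetric games and on games with three players. Nor does the ring settle their
Conjecture 8.1, that deciding the existence of a (Strongly) Pareto-Optimal
equilibrium is $\NP$-hard for symmetric win-lose games. The equilibria that encode
assignments here have total utility below $1$, so by Lemma~\ref{lem:pareto} they
have neither property.

\end{document}
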